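\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,array,url}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\linedef}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Magic hypercubes of powers]{Magic hypercubes of powers in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magic squares of distinct $k$th powers, and $K$-multimagic squares with distinct entries, are known to exist in all large orders. We prove the same for hypercubes of any dimension $d$, with a bound on the order that does not depend on $d$. We also construct $K$-multimagic hypercubes of order $O(dK^2)$, which confirms a prediction of Flores. Using Gale duality and the octonions, we show that magic hypercubes of squares exist in every dimension and every order $n \geq 32$. Finally, we give a $4 \times 4 \times 4$ magic cube of squares. No smaller one exists unless there is a $3 \times 3$ magic square of squares.
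\end{abstract}

\maketitle

\section*{Introduction and History}

\subsection*{Magic Squares of Powers}
A magic square is a square array of distinct positive integers whose rows, columns, and two diagonals have a common sum. In 1770, Euler found one of order $4$ whose entries are perfect squares; his construction is now understood in terms of quaternion multiplication. Whether order $3$ is possible is a well-known open problem. See \cite{boyer} for the history. Following a proposal of Pirsic~\cite{pirsic}, M\"uller~\cite{muller} carried out an analogue of Euler's construction in order $8$ using the octonions.

A magic square is \linedef{$K$-multimagic} if it stays magic when its entries are raised to the $k$th power, for each $1 \leq k \leq K$. The first example with $K=2$ was published by Pfeffermann in 1891, and Derksen, Eggermont, and van den Essen~\cite{dee} constructed examples for every $K$.

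Large orders were treated only recently, by the circle method. Rome and Yamagishi~\cite{ry} proved that magic squares of $k$th powers exist in all sufficiently large orders. For $k=2$ they obtained every order $n \geq 4$, settling a conjecture of V\'arilly-Alvarado~\cite{va}. Flores~\cite{flores1,flores2} proved that $K$-multimagic squares exist in every order $n > 2K(K+1)$.

\subsection*{Magic Cubes and Hypercubes}
Write $[n]=\{1,\dots,n\}$ and $\rho(i)=n+1-i$. A \linedef{row} of $[n]^d$ is a set of cells obtained by fixing all coordinates but one. The $2^{d-1}$ \linedef{diagonals} are the sets
\[
\Delta_\sigma=\{(i,\sigma_2(i),\dots,\sigma_d(i)) : i \in [n]\}, \qquad \sigma_2,\dots,\sigma_d \in \{\id,\rho\}.
\]
A \linedef{line} is a row or a diagonal. A \linedef{magic hypercube} of order $n$ and dimension $d$ is an array of distinct positive integers, indexed by $[n]^d$, with the same sum on every line. We define $K$-multimagic hypercubes in the same way as for squares.

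Much less is known when $d \geq 3$. The construction of \cite{dee} gives $K$-multimagic hypercubes in every dimension, with consecutive entries and additional magic lines, but their orders have the form $q^K$ with $q$ depending on $K$ and $d$. Flores~\cite[Section~1]{flores1} defines $N_d(K)$ to be the least order $n$ of a $d$-dimensional integer array that satisfies the $K$-multimagic equations and has more than $n^{d-1}$ distinct entries. He predicts that
\begin{equation}\label{eq:flores}
N_d(K) \ll_d K^2,
\end{equation}
and proves this for $d=2$. For small orders, Boyer~\cite{boyer} asked for the smallest magic cube of squares. The smallest earlier examples of which we are aware are obtained by squaring the entries of $2$-multimagic cubes of order $16$, see \cite{boyersite}.

\subsection*{Results and Structure of the Paper}
For fixed $n$ and large $d$, a magic hypercube must satisfy nearly as many independent equations as it has entries. The variety of magic hypercubes of $k$th powers then has ample dualizing sheaf for every $k\geq 2$ (Remark~\ref{rem:ample}), and the circle method does not apply. One might therefore expect that the order has to grow with the dimension. Our first result shows that it does not.

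\begin{theoremintro}[Orders Independent of the Dimension]\label{thm:uniform}
For every $K \geq 1$ there is an integer $n_0(K)$ such that a $K$-multimagic hypercube of order $n$ and dimension $d$ exists for all $n \geq n_0(K)$ and all $d \geq 2$. Its entries may be taken to be primes. In particular, a magic hypercube of $K$th powers exists for all such $n$ and $d$.
\end{theoremintro}

The proof is in Sections~\ref{sec:designs} and~\ref{sec:uniform}. We first fill the hypercube with products $a_1(i_1)\cdots a_d(i_d)$ of rational rotation matrices, and then apply a linear functional. The rows are magic as soon as each family $a_j$ is a design, and noncommutativity lets us keep the entries distinct. The existence of one rational design is due to Misawa, Sawa, and \v{S}piranec~\cite{mss}. To reach all large orders we use a $p$-adic argument, which is the reason for working in $\SO_5$.

This argument gives no useful bound on $n_0(K)$. When the order may depend on $d$, we obtain a quadratic one.

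\begin{theoremintro}[Orders Quadratic in the Degree]\label{thm:quadratic}
Let $K \geq 2$ and $d \geq 2$. A $K$-multimagic hypercube of dimension $d$ exists in every even order
\[
n \geq 2(d+1)(K^2+K+2).
\]
In particular, \eqref{eq:flores} holds, with all entries distinct and with a constant linear in $d$.
\end{theoremintro}

We deduce Theorem~\ref{thm:quadratic} in Section~\ref{sec:circle} from Flores's asymptotic formula for diagonal systems. The point is to enlarge the system of equations so that its symmetry group is transitive on the variables. The rank conditions required by the circle method then follow by averaging.

For squares, the bound independent of the dimension can be made explicit.

\begin{theoremintro}[Magic Hypercubes of Squares]\label{thm:squares}
A magic hypercube of squares of order $n$ and dimension $d$ exists for all $n \geq 32$ and all $d \geq 2$.
\end{theoremintro}

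In Section~\ref{sec:octonions}, we construct rational tight frames in $\Q^8$ by Gale duality, multiply them as octonions, and adjust the diagonals with Lagrange's four squares theorem.

Finally, we turn to Boyer's question.

\begin{theoremintro}[Magic Cubes of Order Four]\label{thm:four}
There are infinitely many pairwise non-proportional $4 \times 4 \times 4$ magic cubes of squares. One of them has magic sum $80301625$. A magic cube of squares of order $2$ does not exist, and one of order $3$ would contain a $3 \times 3$ magic square of squares.
\end{theoremintro}

The example is displayed in Table~\ref{tab:cube} of Section~\ref{sec:quaternions}. We do not rule out order $3$, so Theorem~\ref{thm:four} answers Boyer's question only up to the $3 \times 3$ problem.

\section{Magic Hypercubes and Their Orthants}

\subsection{Equations and Normalization}
It is enough to work with rational entries.

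\begin{lemma}\label{lem:normalize}
Let $x \colon [n]^d \to \Q$ be injective, and suppose that $x^k$ has the same sum on every line for each $1 \leq k \leq K$. Then there is a $K$-multimagic hypercube of order $n$ and dimension $d$ with prime entries.
\end{lemma}

\begin{proof}
All lines have $n$ cells, so by the binomial theorem the hypothesis is preserved by $x \mapsto ax+b$ for $a \neq 0$. We may therefore assume that $x$ takes values in $[M]$ for some $M$. By the Green--Tao theorem~\cite{gt}, there are integers $a>0$ and $b$ such that $ai+b$ is prime for all $i \in [M]$. Then $ax+b$ is as required.
\end{proof}

This use of the Green--Tao theorem is due to Granville~\cite{granville}. Similarly, if a rational array has nonzero entries whose squares are distinct and have equal line sums, then clearing denominators gives a magic hypercube of squares.

\begin{remark}\label{rem:ample}
The arrays with equal row sums form a vector space of dimension $(n-1)^d+1$. Hence the arrays whose $k$th powers have equal line sums form a complete intersection of $r \geq n^d-(n-1)^d-1$ diagonal hypersurfaces of degree $k$ in $\mathbb{P}^{n^d-1}$. Its dualizing sheaf is $\mathcal{O}(kr-n^d)$. For fixed $n$ and $k \geq 2$, this is ample once $d$ is large. It is already ample for $(n,d,k)=(4,3,2)$.
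\end{remark}

\subsection{Orthants and Spines}\label{subsec:orthants}
Throughout the paper, we put
\[
m=\lfloor n/2 \rfloor, \qquad L=\{1,\dots,m\}, \qquad U=\{m+1,\dots,n\}.
\]
An \linedef{orthant} is a product $I_1 \times \dots \times I_d$ with each $I_j \in \{L,U\}$. Exchanging $L$ and $U$ in every factor gives the \linedef{opposite} orthant. The \linedef{local coordinate} of $i \in L$ is $i$, and that of $i \in U$ is $\rho(i)$. Local coordinates identify an orthant with $[m_1]\times\dots\times[m_d]$, where $m_j=m+1$ if $n$ is odd and $I_j=U$, and $m_j=m$ otherwise. The \linedef{spine} of an orthant consists of the cells with local coordinates $(i,\dots,i)$ for $1 \leq i \leq m$.

Each row of $[n]^d$ is the disjoint union of rows of two orthants. Each diagonal is the disjoint union of the spines of two opposite orthants and, when $n$ is odd, the central cell. The central cell lies in $U^d$ and has local coordinates $(m+1,\dots,m+1)$. Thus, apart from the central cell, each orthant meets only one of the $2^{d-1}$ diagonals. All of our constructions in arbitrary dimension rely on this.

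\section{Multimagic Hypercubes via the Circle Method}\label{sec:circle}

In this section, we prove Theorem~\ref{thm:quadratic}. For an integer $r \times s$ matrix $C=(c_{ij})$, consider the system
\begin{equation}\label{eq:system}
\sum_{j=1}^s c_{ij}x_j^k=0 \qquad (1 \leq i \leq r,\ 1 \leq k \leq K).
\end{equation}
We write $\rank J$ for the rank of a set $J$ of columns of $C$. The analytic input is the following.

\begin{theorem}[{Flores \cite[Section~2]{flores1}}]\label{thm:floresasymp}
Let $K \geq 2$ and $s>rK(K+1)$. Suppose that for each $t \in \{s-1,s\}$, writing $t=qr+b$ with $0 \leq b<r$, every set $J$ of columns satisfies
\[
\rank J \geq \min\{r,(|J|-b)/q\}.
\]
Then the number of integer solutions of \eqref{eq:system} with all $|x_j| \leq P$ is
\[
(\kappa+o(1))P^{s-rK(K+1)/2}
\]
as $P \to \infty$, for a constant $\kappa \geq 0$. If \eqref{eq:system} has nonsingular solutions over $\R$ and over every $\Q_p$, then $\kappa>0$.
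\end{theorem}

\subsection{A Symmetric System}
Let $n=2m$ with $m \geq (d+1)(K^2+K+2)$. We identify each orthant with $(\Z/m)^d$ by local coordinates. Let $v_1,\dots,v_d$ be the standard basis and let $v_0=(1,\dots,1)$. A \linedef{string} is a coset, within one orthant, of one of the subgroups $\langle v_0\rangle,\dots,\langle v_d\rangle$. Rows of orthants and spines are strings, so every line is a disjoint union of two strings.

Let $W$ be the space of rational-valued functions on $[n]^d$ spanned by the differences of indicator functions of strings. Let $C$ be an integer matrix whose rows form a basis of $W$, so that $s=n^d$ and $r=\dim W$. The system \eqref{eq:system} says that each $x^k$ has the same sum on all strings, which implies that it has the same sum on all lines. There are $(d+1)s/m$ strings, so
\begin{equation}\label{eq:ratio}
s/r \geq m/(d+1) \geq K(K+1)+2.
\end{equation}

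\begin{lemma}\label{lem:rank}
The matrix $C$ satisfies the rank hypothesis of Theorem~\ref{thm:floresasymp}. Moreover, its columns contain $K(K+1)+2$ disjoint bases of $\Q^r$.
\end{lemma}

\begin{proof}
Translations within orthants, and permutations of the orthants that preserve local coordinates, generate a group which preserves $W$ and is transitive on the cells. This group therefore permutes the column bases. If $B$ is one of them, the average of $|gB \cap J|$ over the group is $r|J|/s$. Hence
\begin{equation}\label{eq:dense}
\rank J \geq r|J|/s
\end{equation}
for every $J$. If $e=\rank J<r$ and $t=qr+b \in \{s-1,s\}$, then
\[
|J| \leq es/r \leq e(t+1)/r<eq+b+1.
\]
So $|J| \leq eq+b$, which is the rank hypothesis.

By the base packing theorem of Edmonds~\cite{edmonds}, there are $h$ disjoint column bases if and only if $s-|J| \geq h(r-\rank J)$ for all $J$. By \eqref{eq:dense} this holds whenever $h \leq s/r$, and we conclude by \eqref{eq:ratio}.
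\end{proof}

\begin{lemma}\label{lem:nonsingular}
The system \eqref{eq:system} has a nonsingular integer solution.
\end{lemma}

\begin{proof}
Choose a linear form $\lambda$ in $d$ variables with coefficients $\pm1$, whose sum is $1$ if $d$ is odd and $2$ if $d$ is even. After replacing some $v_j$ by $-v_j$, we have $\lambda(v_j)=1$ for $j \geq 1$ and $\lambda(v_0) \in \{1,2\}$. The integer $u=\sum_{j=0}^d\lambda(v_j)$ is even, and $Ku \leq K(d+2) \leq m$. Cut $\Z/m$ into $K$ intervals, the first $K-1$ having length $u$. Set $x(c)=a$ if $\lambda(c)$ lies in the $a$th interval.

Along a string, $\lambda$ runs once through $\Z/m$, unless $m$ and $d$ are even and the direction is $v_0$. In that case it runs twice through the residues of one parity, and all of the intervals have even length. In either case, the number of times that $x$ takes the value $a$ on the string is the length of the $a$th interval. So $x$ solves \eqref{eq:system}.

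We claim that a function $f \in W$ vanishing on some level set $\{x=a\}$ is zero. On each orthant, $f$ is a sum of functions each invariant under one of the $v_j$. Hence
\[
\sum_{S \subseteq \{0,\dots,d\}}(-1)^{|S|}f\Big(c+\sum_{j \in S}v_j\Big)=0
\]
for every cell $c$. If $f$ vanishes wherever $\lambda \in \{t,\dots,t+u-1\}$, then taking $\lambda(c)=t$ shows that it vanishes wherever $\lambda=t+u$. The claim follows by induction.

A linear relation among the rows of the Jacobian at $x$ amounts to functions $f_1,\dots,f_K \in W$ with $\sum_k f_k(c)x(c)^{k-1}=0$ for all $c$. For each $a \in [K]$, the function $\sum_k a^{k-1}f_k$ then vanishes on $\{x=a\}$, so it is zero. By the Vandermonde determinant, every $f_k$ is zero.
\end{proof}

\subsection{Distinct Entries}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Put $t=K(K+1)$. By Theorem~\ref{thm:floresasymp} and the two lemmas, there are $\gg P^{s-rt/2}$ solutions with all $|x_j| \leq P$. We bound the number of those with $x_a=x_b$, for fixed $a \neq b$.

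By Lemma~\ref{lem:rank}, there are disjoint column bases $B_1,\dots,B_t$ that avoid $a$ and $b$. The variables outside these bases can be chosen in $O(P^{s-rt-1})$ ways subject to $x_a=x_b$. For $\alpha \in [0,1]^{rK}$, define
\[
F_l(\alpha)=\prod_{j \in B_l}\ \sum_{|x| \leq P}\exp\Big(2\pi\sqrt{-1}\sum_{i,k}\alpha_{ik}c_{ij}x^k\Big).
\]
By orthogonality and H\"older's inequality, each choice extends to at most
\[
\int\prod_{l=1}^t|F_l|\,d\alpha \leq \prod_{l=1}^t\Big(\int|F_l|^t\,d\alpha\Big)^{1/t}
\]
solutions. Since $B_l$ is a basis, $\int|F_l|^t\,d\alpha$ is the $r$th power of the number of solutions of
\[
y_1^k+\dots+y_{t/2}^k=z_1^k+\dots+z_{t/2}^k \qquad (1 \leq k \leq K)
\]
in integers of absolute value at most $P$. That number is $O(P^{t/2+\varepsilon})$ for every $\varepsilon>0$, by the Vinogradov mean value theorem \cite{bdg,wooley}. So there are $O(P^{s-rt/2-1+r\varepsilon})$ solutions with $x_a=x_b$. For large $P$, some solution is therefore injective, and Lemma~\ref{lem:normalize} applies.
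\end{proof}

\section{Rational Designs on $\SO_5$}\label{sec:designs}

Let $\SO_N$ be the special orthogonal group of the sum of $N$ squares. It is connected, and the Cayley transform shows that it is a rational variety over $\Q$. So its rational points are Zariski dense, and they are dense in $\SO_N(\R)$ and in each $\SO_N(\Q_p)$, see \cite[Chapter~7]{pr}. The algebraic group $\SO_5$ is simple with trivial center. A quadratic form of rank $5$ is isotropic over every $\Q_p$, so $\SO_5(\Q_p)$ always contains a nontrivial unipotent one-parameter subgroup.

Fix $K \geq 1$ and put $G=\SO_5(\Q)$. Let $\Psi$ be the representation of $G$ on the orthogonal complement of the invariants in $\bigoplus_{k=0}^K(\Q^5)^{\otimes k}$. We write $V$ for the $\Q$-span of the operators $\Psi(g)$, and $\id=\Psi(1)$.

\begin{defi}
A nonempty finite family $(g_i)$ in $G$ is a \linedef{design} if $\sum_i\Psi(g_i)=0$.
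\end{defi}

For a design, the sum $\sum_i g_i^{\otimes k}$ depends only on $k \leq K$ and the size of the family, since it is that size times the projection onto the invariants. Left and right translates of designs are designs.

\begin{prop}[Misawa--Sawa--\v{S}piranec \cite{mss}]\label{prop:design}
Some finite subset of $G$ is a design.
\end{prop}

A short proof is included in Appendix~\ref{app:design}. We fix such a set $D$, translated so that $1 \in D$, and a translate $D'$ with $1 \notin D'$. Let $N=|D|$.

The sizes of rational designs can be subject to divisibility conditions; this happens on the circle \cite{mss}. The next lemma is what allows us to avoid such conditions in $\SO_5$.

\begin{lemma}\label{lem:nu}
There is a finitely supported function $\nu \colon G \to \Z$ with
\[
\sum_g\nu(g)=0 \qquad\text{and}\qquad \sum_g\nu(g)\Psi(g)=\id.
\]
\end{lemma}

\begin{proof}
Let $J \subseteq V$ be the additive group generated by the elements $\Psi(g)-\id$. We must show that $\id \in J$. Summing over $D$ gives $N\cdot\id \in J$. Hence $J$ spans $V$, and it contains a lattice $\Lambda$ of full rank.

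Fix a prime $p$. The subgroup $J_p=J+\Z_p\Lambda$ of $V \otimes \Q_p$ is open, hence closed, so it is the closure of $J$. The group $J$ is stable under left and right multiplication by $\Psi(G)$. By density, for every $g \in \SO_5(\Q_p)$, the group $J_p$ contains $\Psi(g)-\id$ and is stable under left and right multiplication by $\Psi(g)$. The largest $\Q_p$-subspace $E$ contained in $J_p$ is then stable as well. It follows that
\[
H=\{g \in \SO_5(\Q_p) : \Psi(g)-\id \in E\}
\]
is a normal subgroup of $\SO_5(\Q_p)$, defined by polynomial equations.

Let $u(t)$ be a nontrivial unipotent one-parameter subgroup, and write
\[
\Psi(u(t))-\id=tc_1+\dots+t^ec_e.
\]
Evaluating at $t,2t,\dots,et$ and solving the Vandermonde system gives a nonzero integer $\delta$ such that $\delta t^jc_j \in J_p$ for all $t \in \Q_p$ and all $j$. Since $J_p$ is a $\Z_p$-module and $|t|_p$ can be arbitrarily large, each $c_j$ lies in $E$. Thus $H$ contains every $u(t)$. Its Zariski closure is a nontrivial normal subgroup of $\SO_5$, so $H=\SO_5(\Q_p)$.

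Hence $E$ contains $J$, and $J_p=V \otimes \Q_p$. In particular, $\id$ differs from an element of $J$ by an element of $V \cap \Z_p\Lambda=\Z_{(p)}\Lambda$. So the order of $\id$ in $V/J$ is prime to $p$. This holds for every $p$, and therefore $\id \in J$.
\end{proof}

\section{Hypercubes of Rotations}\label{sec:uniform}

In this section, we prove Theorem~\ref{thm:uniform} by constructing an injective map $[n]^d \to G$ that sends every line to a design. The rows and the spine of an orthant will be controlled by the following invariant. The \linedef{signature} of $\mathbf{g}=(g_1,\dots,g_d) \in G^d$ is
\[
\theta(\mathbf{g})=\big(1;\ \Psi(g_1),\dots,\Psi(g_d);\ \Psi(g_1\cdots g_d)\big) \in \Z \times V^d \times V.
\]
The signature of a finite family of tuples is the sum of their signatures.

\begin{lemma}\label{lem:signed}
There is a constant $c$, depending only on $K$, with the following property. For all $d \geq 2$ and all $\delta_0,\dots,\delta_{d+1} \in \{0,1\}$, the vector
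\[
(\delta_0;\ \delta_1\id,\dots,\delta_d\id;\ \delta_{d+1}\id)
\]
is a sum of at most $c$ terms of the form $\pm\theta(\mathbf{g})$.
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:nu}, and put $\|\nu\|=\sum_g|\nu(g)|$. For $w \in G$, we have
\begin{equation}\label{eq:lastcoordinate}
\sum_{g,h}\nu(g)\nu(h)\,\theta(wg,h,1,\dots,1)=(0;\ 0,\dots,0;\ \Psi(w)).
\end{equation}
For $S \subseteq [d]$, let $g_S$ be the tuple with $g$ in the positions of $S$ and $1$ elsewhere. The vector $\theta_S=\sum_g\nu(g)\theta(g_S)$ has first coordinate $0$. Its coordinate in position $j \in [d]$ is $\id$ if $j \in S$, and $0$ otherwise.

If $\delta_0=0$, take $\theta_S$ with $S=\{j\in[d]:\delta_j=1\}$. If $\delta_0=1$, take $\theta(1,\dots,1)-\theta_S$ with $S=\{j\in[d]:\delta_j=0\}$. This uses at most $\|\nu\|+1$ terms and gives the required vector except in the last coordinate. The error there is a sum of at most $\|\nu\|+2$ terms $\pm\Psi(w)$. By \eqref{eq:lastcoordinate}, each can be removed using $\|\nu\|^2$ further terms.
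\end{proof}

\subsection{Pieces}
We now replace these signed sums by families of tuples that depend on parameters. A \linedef{piece} is specified by a pair $(S,\mathbf{g})$ with $S \in \{D,D'\}$ and $\mathbf{g} \in G^d$. Its parameters are elements
\[
h_0,\dots,h_d \in G \qquad\text{and}\qquad \varphi_j(s) \in G \quad (1 \leq j \leq d-1,\ s \in S\smallsetminus\{1\}).
\]
Put $\varphi_0(s)=h_0sh_0^{-1}$, $\varphi_d(s)=1$, and $\varphi_j(1)=1$. For $(s,t) \in S \times D$, define $\mathbf{a}(s,t) \in G^d$ by
\begin{equation}\label{eq:piece}
a_j(s,t)=\varphi_{j-1}(s)\cdot g_jh_jth_j^{-1}\cdot\varphi_j(s)^{-1}.
\end{equation}
The piece is the family of the tuples $\mathbf{a}(s,t)$ with $(s,t) \neq (1,1)$.

For fixed $s$, the elements $a_j(s,t)$ form a design as $t$ varies. The product telescopes to
\[
a_1(s,t)\cdots a_d(s,t)=h_0sh_0^{-1}\cdot(g_1h_1th_1^{-1})\cdots(g_dh_dth_d^{-1}),
\]
so for fixed $t$, these products form a design as $s$ varies. Hence the signatures of all the $\mathbf{a}(s,t)$ add up to
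\[
z=(N^2;\ 0,\dots,0;\ 0).
\]
If $S=D$, the omitted tuple is $\mathbf{a}(1,1)=\mathbf{g}$. Thus, for all values of the parameters, the piece $(D,\mathbf{g})$ has signature $z-\theta(\mathbf{g})$, and the piece $(D',\mathbf{g})$ has signature $z$.

\begin{prop}\label{prop:pieces}
Let $d \geq 2$, $m \geq N^6c$, and $\delta_1,\dots,\delta_{d+1} \in \{0,1\}$. Then there is a finite list of pieces with total signature
\[
(m;\ -\delta_1\id,\dots,-\delta_d\id;\ -\delta_{d+1}\id).
\]
\end{prop}

\begin{proof}
We first work modulo $\Z z$. The vector $-\theta(\mathbf{g})$ is the signature of the piece $(D,\mathbf{g})$. Fix any values of its parameters, and form the pieces $(D,\mathbf{a})$ as $\mathbf{a}$ runs through its $N^2-1$ tuples. These have total signature $+\theta(\mathbf{g})$.

Let $0 \leq m'<N^2$ be the residue of $m$ modulo $N^2$. The target is congruent to
\[
m'\cdot(1;\ 0,\dots,0;\ 0)-(0;\ \delta_1\id,\dots,\delta_d\id;\ \delta_{d+1}\id).
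\]
By Lemma~\ref{lem:signed}, this is a sum of at most $N^2c$ terms $\pm\theta(\mathbf{g})$. So the target is congruent to the total signature of at most $N^4c$ pieces. These contain $m'' \leq N^6c \leq m$ tuples, where $m'' \equiv m \pmod{N^2}$. We finish by adding $(m-m'')/N^2$ pieces with $S=D'$.
\end{proof}

\subsection{Separating the Products}
Take a list of pieces as in Proposition~\ref{prop:pieces}, and give different pieces independent parameters. Number their tuples $\mathbf{a}(1),\dots,\mathbf{a}(m)$, and put $\mathbf{a}(m+1)=(1,\dots,1)$. For $\mathbf{i} \in [m+1]^d$, define
\begin{equation}\label{eq:word}
w(\mathbf{i})=a_1(i_1)a_2(i_2)\cdots a_d(i_d).
\end{equation}

\begin{lemma}\label{lem:separate}
If $\mathbf{i} \neq \mathbf{i}'$, then $w(\mathbf{i}')^{-1}w(\mathbf{i})$ is a nonconstant function of the parameters.
\end{lemma}

\begin{proof}
Let $j$ be the first position with $i_j \neq i_j'$. Write $a_j(i_j)=\varphi b\psi^{-1}$ according to the three factors in \eqref{eq:piece}, taking all three to be $1$ for the index $m+1$. Write $a_j(i_j')=\varphi'b'\psi'^{-1}$ similarly. Then
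\[
w(\mathbf{i}')^{-1}w(\mathbf{i})=Y'\cdot b'^{-1}\varphi'^{-1}\varphi b\cdot Y,
\]
where $Y$ and $Y'$ involve only the parameters $\varphi_l(s)$ with $l \geq j$ and $h_l$ with $l>j$. The elements $b$ and $b'$ involve only the parameters $h_j$ of their pieces, and $\varphi$ and $\varphi'$ involve none of the parameters mentioned so far. So it suffices to show that either $\varphi'^{-1}\varphi$ is nonconstant, or $\varphi=\varphi'$ and $b'^{-1}b$ is nonconstant. We will use that $hgh^{-1}$ is a nonconstant function of $h$ whenever $g \neq 1$.

Give the index $(s,t)$ of a piece $\pi$ the label $(\pi,s)$ if $s \neq 1$. Give the empty label to all indices with $s=1$, and to the index $m+1$.

Suppose first that $i_j$ and $i_j'$ have different labels. If $j \geq 2$, then one of $\varphi,\varphi'$ is a free parameter, and the other is a different parameter or $1$. If $j=1$ and the indices lie in the same piece, then $\varphi'^{-1}\varphi=h_0s'^{-1}sh_0^{-1}$ with $s \neq s'$. If $j=1$ and they do not, then one of $\varphi,\varphi'$ is $h_0sh_0^{-1}$ with $s \neq 1$, and the other does not involve this $h_0$. In each case $\varphi'^{-1}\varphi$ is nonconstant.

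Now suppose that the labels agree, so that $\varphi=\varphi'$. If the indices lie in the same piece, they are $(s,t)$ and $(s,t')$ with $t \neq t'$, and $b'^{-1}b=h_jt'^{-1}th_j^{-1}$. Otherwise both labels are empty. One of the indices is then $(1,t)$ with $t \neq 1$, and the parameter $h_j$ of its piece does not occur for the other index. In both cases $b'^{-1}b$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $n_0(K)=2N^6c$, and let $n \geq n_0(K)$. For each orthant $[m_1]\times\dots\times[m_d]$, apply Proposition~\ref{prop:pieces} with
\[
\delta_j=m_j-m \quad (1 \leq j \leq d), \qquad \delta_{d+1}=\delta_1.
\]
Fill the orthant with the products \eqref{eq:word}, using independent parameters for different orthants.

We have $\sum_{i=1}^{m_j}\Psi(a_j(i))=-\delta_j\id+\delta_j\id=0$. Hence each row of an orthant is a two-sided translate of a design, and so each row of $[n]^d$ is a design. The sum of $\Psi(w)$ over the spine of an orthant is $-\delta_1\id$. If $n$ is even, this is zero. If $n$ is odd, exactly one of two opposite orthants has $\delta_1=1$, and the central cell contributes $\Psi(1)=\id$. In both cases, every diagonal is a design.

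Two cells of the same orthant carry different functions of the parameters, by Lemma~\ref{lem:separate}. Taking $\mathbf{i}'=(m+1,\dots,m+1)$ in that lemma shows that every cell other than the central cell carries a nonconstant function of the parameters of its own orthant. So cells of different orthants also carry different functions. The parameter space is a power of $\SO_5$, which is irreducible and has Zariski dense rational points. We can therefore choose the parameters in $G$ so that $w \colon [n]^d \to G$ is injective.

Finally, choose a linear functional $\ell \colon \mathrm{Mat}_5(\Q) \to \Q$ that separates the values of $w$, and put $x=\ell \circ w$. For $k \leq K$, the number $\ell(g)^k$ is a linear function of $g^{\otimes k}$. Every line is a design of size $n$, so $x^k$ has the same sum on every line. Lemma~\ref{lem:normalize} completes the proof.
\end{proof}

\section{Octonions and Magic Hypercubes of Squares}\label{sec:octonions}

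In this section, we prove Theorem~\ref{thm:squares}. We identify $\Q^8$, with its standard inner product, with the rational octonions. We need only that multiplication is bilinear and satisfies $|xy|=|x|\,|y|$, see \cite{cs}. The facts that we use about rational quadratic forms are in \cite[Chapter~IV]{serre}.

\subsection{Frames and Gale Duality}

\begin{defi}
A \linedef{frame} of size $f$ is a list of pairwise non-proportional unit vectors $v_1,\dots,v_f \in \Q^8$ such that $\sum_i\langle u,v_i\rangle^2=\frac{f}{8}|u|^2$ for all $u$.
\end{defi}

Gale duality~\cite{ep} exchanges configurations of $f$ vectors in dimension $8$ with configurations of $f$ vectors in dimension $f-8$. For tight frames it is known as the Naimark complement, and it lets us build frames from simpler configurations.

\begin{lemma}\label{lem:frames}
There is a frame of each size in $\mathcal{F}=\{8,9,10,12,14\}$.
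\end{lemma}

\begin{proof}
An orthonormal basis is a frame of size $8$. Let $f=8+r$ with $r \in \{1,2,4,6\}$. Suppose that $W \subset \Q^f$ is a subspace isometric to the standard $\Q^r$, and that the orthogonal projection to $W$ of each standard basis vector has squared length $r/f$. By Witt cancellation, $W^\perp$ is isometric to $\Q^8$. The projections $p_i$ of the standard basis vectors to $W^\perp$ satisfy
\[
|p_i|^2=8/f, \qquad |\langle p_i,p_j\rangle| \leq r/f<8/f \quad (i \neq j), \qquad \sum_i\langle u,p_i\rangle^2=|u|^2 \quad (u \in W^\perp).
\]
Multiplying them by a rational octonion of squared length $f/8$ gives a frame. It remains to find $W$.

For $r=1,2,4$, the integer $f/r$ is $9,5,3$ respectively, which is a sum of $r$ squares. Multiplication by a suitable rational number, Gaussian rational, or rational quaternion therefore gives an $r \times r$ matrix $A$ with $A^{\mathsf{T}}A=(r/f)I$. We take $W$ to be the image of $y \mapsto (Ay,\dots,Ay)$, with $f/r$ copies.

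For $r=6$, give $\Q(i)^3$ the quadratic form $q(z)=|z_1|^2+|z_2|^2+21|z_3|^2$, with bilinear form $B$ satisfying $B(z,z)=q(z)$. Consider the seven vectors
\[
(3+i,\ \pm(2+i),\ \pm1), \qquad (2,\ \pm(4+4i),\ 0), \qquad (6,0,0),
\]
together with their multiples by $i$. These fourteen vectors $y$ have $q(y)=36$. The signs cancel the cross terms, so
\[
\sum_yB(z,y)^2=(40+8+36)|z_1|^2+(20+64)|z_2|^2+4\cdot21^2|z_3|^2=84\,q(z).
\]
Let $W$ be the image of $z \mapsto (B(z,y))_y$. Its quadratic form is $\langle84,84,84,84,42^2,42^2\rangle$, which is the standard one because $84$ is the norm of a rational quaternion. The projection of the basis vector indexed by $y$ corresponds to $z=y/84$, and has squared length $36/84=6/14$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $f_1,\dots,f_d \in \mathcal{F}$ and $X=[f_1]\times\dots\times[f_d]$. There is a map $w \colon X \to \Q^8$ with pairwise non-proportional values that sends every row to a frame. Given four cells with distinct first coordinates, we may also require their values to be linearly independent.
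\end{lemma}

\begin{proof}
For $d=1$, we take a frame and order it suitably, which is possible since it spans $\Q^8$. For $d>1$, let $w'$ be such a map for the first $d-1$ factors, and let $(v_i)$ be a frame of size $f_d$. For $g \in \SO_8(\Q)$, put
\[
w(c,i)=v_i\cdot g(w'(c)).
\]
Left and right multiplication by a unit octonion are orthogonal, so every row is a frame. Each remaining requirement is a Zariski open condition on $g$, and it suffices to show that each one holds for some real $g$.

If $c=c'$ and $i \neq i'$, then $w(c,i) \neq \pm w(c',i')$ because $v_i \neq \pm v_{i'}$. If $c \neq c'$, then $g(w'(c'))$ takes infinitely many values while $g(w'(c))$ is held fixed, so the same inequality holds for some $g$.

Let $(c_l,i_l)$ be the four given cells. By induction, we may assume that the vectors $y_l=w'(c_l)$ are independent. With $g(y_1),\dots,g(y_{l-1})$ held fixed, $g(y_l)$ runs over a sphere spanning an affine space of dimension $9-l \geq 5$. So we can choose $v_{i_l}\cdot g(y_l)$ outside the span of the $l-1 \leq 3$ earlier values.
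\end{proof}

\subsection{Adjusting the Diagonals}

\begin{lemma}\label{lem:foursquares}
Let $w_1,\dots,w_4 \in \Q^8$ be linearly independent unit vectors, and let $0<\tau<1$ be rational. Given finitely many affine hyperplanes, there is a unit vector $u \in \Q^8$ on none of them with $\sum_l\langle u,w_l\rangle^2=\tau$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the $w_l$. The numbers $\langle p,w_l\rangle$ are coordinates on $E$. By Lagrange's theorem, the ellipsoid $\sum_l\langle p,w_l\rangle^2=\tau$ in $E$ has a rational point, so its rational points are dense in its real points. It contains a real multiple of $w_1$, whose squared length is at most $\tau$. Hence it has a rational point $p$ with $|p|<1$ that avoids those hyperplanes whose normal vector lies in $E \otimes \R$.

The form on $E^\perp$ is positive definite of rank $4$, so by the Hasse--Minkowski theorem it represents $1-|p|^2$. The rational vectors $p' \in E^\perp$ of this squared length are dense in a $3$-sphere. We choose one for which $u=p+p'$ avoids the remaining hyperplanes.
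\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
The integers from $16$ to $23$ are
\[
8+8,\quad 8+9,\quad 8+10,\quad 9+10,\quad 8+12,\quad 9+12,\quad 8+14,\quad 9+14.
\]
Adding copies of $8$, we see that every integer at least $16$ is a sum of elements of $\mathcal{F}$ that includes an $8$ or a $9$. Since $n \geq 32$, we can cut $L$ and $U$ into intervals with lengths in $\mathcal{F}$, in such a way that the intervals containing $1$ and $n$ have length $8$ or $9$. Call this partition $\mathcal{P}$, and let $[a]$ be its first interval. Let $\mathcal{P}'$ be obtained from $\mathcal{P}$ by a permutation of $L$ that carries $[a]$ to
\[
A=\{1,2,3,4\}\cup\{10,\dots,a+5\}.
\]

A \linedef{box} is a product of one part of $\mathcal{P}'$ and $d-1$ parts of $\mathcal{P}$, in that order. The boxes partition $[n]^d$. Each lies in an orthant, so apart from the central cell it meets at most one diagonal. The \linedef{corner box} of $\Delta_\sigma$ is the box containing $(1,\sigma_2(1),\dots,\sigma_d(1))$. Its first factor is $A$, and its other factors have local coordinates at most $9$. So it meets $\Delta_\sigma$ in exactly the four cells with $i=1,2,3,4$.

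Apply Lemma~\ref{lem:box} to each box, requiring independence at these four cells in each corner box. We will choose a unit vector $u_X \in \Q^8$ for each box $X$, and put
\[
x(c)=\langle u_X,w(c)\rangle, \qquad y(c)=x(c)^2-\tfrac18 \qquad (c \in X).
\]
Then $y$ sums to zero on every row of every box, and hence on every row of $[n]^d$. We choose the $u_X$ one at a time, leaving the corner boxes until last. At each step, keeping the squares $x(c)^2$ nonzero and distinct excludes only finitely many affine hyperplanes.

Let $X$ be a box that is not a corner box, and let $Z$ be the set of its noncentral cells that lie on a diagonal. The quadratic form $Q(u)=\sum_{c \in Z}\langle u,w(c)\rangle^2$ has trace $|Z|$. If $\xi_1,\dots,\xi_8$ is a real orthonormal eigenbasis of $Q$, then every vector
\[
u=(\pm\xi_1\pm\dots\pm\xi_8)/\sqrt8
\]
has $Q(u)=|Z|/8$. If $X$ contains the central cell $c_0$, the average of $\langle u,w(c_0)\rangle^2$ over the signs is $1/8$, and we choose signs for which it is at most $1/8$. We take $u_X$ to be a nearby rational unit vector off the excluded hyperplanes. For any prescribed $\eta>0$, this gives $|\sum_{c \in Z}y(c)|<\eta$, and also $-1/8 \leq y(c_0)<\eta$ if $c_0 \in X$.

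Let $e_\sigma \in \Q$ be the sum of $y$ over the cells of $\Delta_\sigma$ outside its corner box. For small $\eta$, we have $|e_\sigma|<1/4$ for every $\sigma$. We choose the vector for the corner box by Lemma~\ref{lem:foursquares}, with $\tau=\frac12-e_\sigma$. Then $y$ sums to zero on $\Delta_\sigma$. So $x^2$ has sum $n/8$ on every line, and clearing denominators gives a magic hypercube of squares.
\end{proof}

\section{Quaternions and Magic Cubes of Order Four}\label{sec:quaternions}

\subsection{The Diagonal Equations}
Let $e_1,e_2,e_3,e_4$ be the quaternions $1,\mathbf{i},\mathbf{j},\mathbf{k}$. For nonzero rational quaternions $\alpha,\beta,\gamma$, put
\[
x(r,s,t)=\re(e_r\,\alpha\,e_s\,\beta\,e_t\,\gamma) \qquad (r,s,t \in [4]).
\]
With two factors in place of three, this is Euler's construction. Along a row, the entries are the coordinates, up to sign, of a quaternion of length $|\alpha\beta\gamma|$. So $x^2$ has sum $|\alpha\beta\gamma|^2$ on all $48$ rows.

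For $q=q_0+q_1\mathbf{i}+q_2\mathbf{j}+q_3\mathbf{k}\neq 0$, let $R(q)$ be the matrix of $v \mapsto qvq^{-1}$ on the pure quaternions. We have $4\re(q)^2=|q|^2(1+\tr R(q))$, and the off-diagonal entries are given by
\[
R(q)=\frac{2}{|q|^2}\begin{pmatrix}
* & q_1q_2-q_0q_3 & q_1q_3+q_0q_2\\
q_1q_2+q_0q_3 & * & q_2q_3-q_0q_1\\
q_1q_3-q_0q_2 & q_2q_3+q_0q_1 & *
\end{pmatrix}.
\]

\begin{lemma}\label{lem:diagonals}
Put $X=R(\alpha)$, $Y=R(\beta)$, and $Z=R(\gamma)$. Then $x^2$ has sum $|\alpha\beta\gamma|^2$ on all four diagonals, provided that
\begin{align*}
X_{12}Y_{23}Z_{31}+X_{21}Y_{13}Z_{32}&=0,\\
X_{13}Y_{32}Z_{21}+X_{23}Y_{31}Z_{12}&=0,\\
X_{31}Y_{12}Z_{23}+X_{32}Y_{21}Z_{13}&=0.
\end{align*}
\end{lemma}

\begin{proof}
The matrix $R(e_r)$ is diagonal, and its entries $\chi_1(r),\chi_2(r),\chi_3(r)$ are the three nontrivial characters of the Klein four group $\{\pm e_r\}/\{\pm1\}$. Therefore
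\[
\frac{4\,x(r,s,t)^2}{|\alpha\beta\gamma|^2}=1+\sum_{a,b,c=1}^3\chi_a(r)\chi_b(s)\chi_c(t)\,X_{ab}Y_{bc}Z_{ca}.
\]
The reversal $\rho$ acts on this group as multiplication by $\mathbf{k}$, so it negates $\chi_1$ and $\chi_2$ and fixes $\chi_3$. Summing along a diagonal kills every term for which $(a,b,c)$ is not a permutation of $(1,2,3)$. Two permutations with $3$ in the same position occur with the same sign, and the three equations say that these pairs cancel.
\end{proof}

\subsection{An Elliptic Curve of Magic Cubes}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take
\[
\alpha=1+3\mathbf{i}+3\mathbf{j}+9\mathbf{k}, \qquad \beta=65+5\mathbf{i}-9\mathbf{j}+117\mathbf{k}.
\]
Up to scalars, the matrices $X$ and $Y$ are
\[
\begin{pmatrix}*&0&30\\18&*&24\\24&30&*\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}*&-7650&0\\7560&*&-1378\\1170&-728&*\end{pmatrix}.
\]
The first equation of Lemma~\ref{lem:diagonals} holds for every $\gamma$. The other two become $9Z_{12}=7Z_{21}$ and $17Z_{23}=21Z_{13}$, that is,
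\begin{equation}\label{eq:curve}
\gamma_1\gamma_2=8\gamma_0\gamma_3, \qquad 17(\gamma_2\gamma_3-\gamma_0\gamma_1)=21(\gamma_1\gamma_3+\gamma_0\gamma_2).
\end{equation}
One solution is $\gamma=3+8\mathbf{i}+24\mathbf{j}+8\mathbf{k}$. The numbers $|x(r,s,t)|/4$ for this solution are listed in Table~\ref{tab:cube}. They are $64$ distinct positive integers, and their squares form a magic cube with sum $100\cdot18020\cdot713/16=80301625$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{|c|c|c|c|}
\multicolumn{4}{c}{s=1}\\\hline
2596&5678&5890&2575\\\hline
2722&1396&1105&8350\\\hline
6002&5999&2572&1294\\\hline
5489&3182&6146&1508\\\hline
\end{array}
\qquad
\begin{array}{|c|c|c|c|}
\multicolumn{4}{c}{s=2}\\\hline
3658&5831&1600&5510\\\hline
3289&298&8330&80\\\hline
5104&6502&1754&2983\\\hline
5482&1984&2297&6406\\\hline
\end{array}
\]
\[
\begin{array}{|c|c|c|c|}
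\multicolumn{4}{c}{s=3}\\\hline
6257&1474&1330&6100\\\hline
4126&7343&1340&2750\\\hline
2834&508&8401&1198\\\hline
4012&4894&2482&5839\\\hline
\end{array}
\qquad
\begin{array}{|c|c|c|c|}
\multicolumn{4}{c}{s=4}\\\hline
4586&3448&6425&2470\\\hline
6712&4934&2810&1735\\\hline
3193&1334&182&8264\\\hline
2006&6503&5576&1702\\\hline
\end{array}
\]
\caption{The four layers of a cube whose squared entries sum to $80301625$ on all $48$ rows and all $4$ diagonals. In each layer, $t$ increases downward and $r$ increases to the right.}
\label{tab:cube}
\end{table}

Next, we show that \eqref{eq:curve} has infinitely many rational solutions up to scaling. Setting $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(bc/8,b,c,1)$ gives the curve
\[
\Gamma\colon\quad 17c(8-b^2)=21b(8+c^2),
\]
on which our solution is $(b,c)=(1,3)$. Taking the discriminant in $c$ shows that $\Gamma$ is birational to $y^2=289(8-b^2)^2-14112b^2$. The quartic has distinct roots, so $\Gamma$ is geometrically irreducible of genus $1$. For $T=289(8-b^2)^2/b^2$, we have
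\[
T+9248=\big(17(8+b^2)/b\big)^2, \qquad T-14112=(y/b)^2.
\]
So $\Gamma$ has a nonconstant rational map, defined over $\Q$, to the elliptic curve
\[
E\colon\quad v^2=T(T+9248)(T-14112).
\]
Our solution maps, up to sign, to $(T,v)=(14161,\ 119\cdot153\cdot7)$. The double of this point has first coordinate $(T^2+9248\cdot14112)^2/(4v^2)$, which is not an integer because the numerator is odd. By the Nagell--Lutz theorem \cite[Section~VIII.7]{silverman}, the point has infinite order. The smooth model of $\Gamma$ has a rational point, so it is an elliptic curve isogenous to $E$ over $\Q$. Hence $\Gamma(\Q)$ is infinite.

The vanishing of an entry, or the equality of two entries up to sign, is a linear condition on $\gamma$. Each such condition fails at our solution, so it holds at only finitely many points of $\Gamma$. Moreover, the squares in the row $s=t=1$ determine $\alpha\beta\gamma$, and hence $\gamma$, up to finitely many choices. We thus obtain infinitely many pairwise non-proportional magic cubes of squares.

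Finally, we consider smaller orders. In order $2$, two cells adjacent to the same cell would be equal. In order $3$, let $S$ be the magic sum and $z$ the central entry. Let $A$, $B$, and $F$ be the sums over the corners, the edge midpoints, and the face centers. Adding up the lines of each type gives
\[
3A+B=12S, \qquad 2B+2F=12S, \qquad F+3z=3S, \qquad A+4z=4S,
\]
so $S=3z$. Opposite corners therefore sum to $2z$. Adding the rows along two opposite edges shows that opposite edge midpoints also sum to $2z$. Hence both diagonals of the middle layer have sum $S$, and this layer is a $3 \times 3$ magic square of squares.
\end{proof}

\begin{remark}
Theorems~\ref{thm:squares} and~\ref{thm:four} do not cover magic cubes of squares of orders $5 \leq n \leq 31$. We also do not know whether Theorems~\ref{thm:uniform} and~\ref{thm:quadratic} can be combined, that is, whether $n_0(K)$ can be bounded by a polynomial in $K$.
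\end{remark}

\appendix
\section{Existence of a Rational Design}\label{app:design}

In this appendix, we prove Proposition~\ref{prop:design}. We follow the strategy of \cite{mss}: a design with repetitions is obtained by convexity, as in Cui--Xia--Xiang~\cite{cxx}, and the repetitions are removed using disjoint sets with equal sums.

\begin{proof}[Proof of Proposition~\ref{prop:design}]
Since $\Psi$ has no invariants, its integral over $\SO_5(\R)$ is zero. Suppose that $0$ is not in the convex hull of $\Psi(G)$ in $V \otimes \R$. Then some nonzero linear functional is nonnegative on $\Psi(G)$, and by density on $\Psi(\SO_5(\R))$. Its integral is zero, so it vanishes on $\Psi(G)$, a contradiction. Thus $0$ is a convex combination of finitely many of the $\Psi(g)$. These are rational vectors, so the coefficients may be taken to be rational. Clearing denominators gives a design $g_1,\dots,g_\mu$, possibly with repetitions.

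For a large integer $B$, at least $B^3/5$ of the vectors $v \in [B]^5$ have the same squared length $q \leq 5B^2$. They give distinct elements $2vv^{\mathsf{T}}/q-I$ of $G$. For a set $A$ of these elements and $0 \leq k \leq K$, the entries of $\sum_{g \in A}g^{\otimes k}$ lie in $q^{-K}\Z$ and have absolute value at most $B^5$. There are only $B^{O(1)}$ possibilities for these sums, and at least $2^{B^3/5}$ sets. So two different sets have the same size and the same sum under $\Psi$. Removing their intersection leaves disjoint nonempty sets $E,E' \subset G$ with the same sum under $\Psi$.

Given finite sets $X,Y \subset G$, there is an $h \in G$ for which the map $(x,y) \mapsto xhy$ is injective on $X \times Y$. Indeed, since the center is trivial, $xhy=x'hy'$ holds for all $h$ only if $(x,y)=(x',y')$. Hence if $A_1,\dots,A_t$ are disjoint nonempty sets with equal sums under $\Psi$, then so are the $2t$ sets $A_ihE$ and $A_ihE'$, for a suitable $h$. Iterating, we obtain $\mu$ such sets $A_1,\dots,A_\mu$, with common sum $M$. For a suitable $h$, the sets $g_ihA_i$ are disjoint. The sum of $\Psi$ over their union is $\sum_i\Psi(g_i)\Psi(h)M=0$, so this union is a design.
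\end{proof}

\end{document}
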